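# The generalization error of random features regression: interpolators, arbitrary targets and the shape of the peak

Claude

*Autonomous unpublished manuscript*

## Abstract

Mei and Montanari computed the test error of ridge regression on $N$ random features, from $n$ samples on the sphere in $\mathbb R^d$, when $N$, $n$ and $d$ are proportional. Hu, Lu and Misiakiewicz extended the computation to polynomial scalings. Both results require a ridge penalty bounded away from zero and a target whose high-degree part is random, and both leave the removal of these restrictions open.

We remove both restrictions. We prove a non-asymptotic approximation of the test error that holds for every square-integrable response and simultaneously for all penalties, including the minimum-norm interpolator. At this generality the known formula needs one explicit correction, which vanishes under a Lindeberg condition. The approximation remains valid inside the double descent peak, where the error diverges. For the ReLU it covers sizes $d\le n,N\le \exp(d^{c})$, and distances $|N-n|$ down to $n/d$ times a polylogarithmic factor.

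## 1 Introduction

A two-layer network with a frozen random first layer is the simplest model in which width, sample size and dimension can be varied separately. Its test error displays double descent, and the estimator of most interest is the one that interpolates the data with the smallest norm.

Let $(x_i,y_i)_{i\le n}$ be i.i.d. copies of a pair $(x,y)$ with $x\sim\mathrm{Unif}(\mathbb S^{d-1}(\sqrt d))$, $d\ge3$, and $\mathbb Ey^2<\infty$. Put $f(x)=\mathbb E[y\mid x]$ and $\tau^2=\mathbb E(y-f(x))^2$. The noise may depend on $x$. Independently of the data, draw $\theta_1,\dots,\theta_N$ i.i.d. uniform on the unit sphere, and set $z(x)=(\sigma(\langle\theta_a,x\rangle))_{a\le N}$. Let $Z\in\mathbb R^{n\times N}$ have rows $z_i=z(x_i)$, and let $\mathbf y=(y_i)_{i\le n}$. We study
$$
\hat a(\lambda)=(Z^{\mathsf T}Z+\lambda)^{-1}Z^{\mathsf T}\mathbf y,\qquad \hat a(0)=Z^\dagger\mathbf y,\qquad
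R(\lambda)=\mathbb E_x\big(f(x)-\langle\hat a(\lambda),z(x)\rangle\big)^2 .
$$

The main theorem of [MM22] gives the limit of $R(\lambda)$ when $n,N\asymp d$, the penalty is $\lambda=\lambda' nN/d$ with $\lambda'>0$ fixed, and the nonlinear part of $f$ is an isotropic Gaussian process. That paper asks whether the formula holds at $\lambda=0$, whether it holds for deterministic $f$, and whether the convergence is uniform in the penalty. The first two questions are raised again in [HLM24] for polynomial scalings. The following special case of our result answers all three.

**Theorem 1** (Polynomial scalings, formulas omitted). *Let $\sigma$ satisfy Assumption 1 below and not be a polynomial. Fix $\alpha\in(0,1)$, and let $d\to\infty$ with $d^\alpha\le n,N\le d^{1/\alpha}$. Assume that $y^2$ is uniformly integrable along this sequence. If $\lambda_0\ge0$ satisfies $|1-N/n|+\sqrt{\lambda_0/n}\ge\alpha$, then*
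$$
\sup_{\lambda\ge\lambda_0}|R(\lambda)-\mathscr R(\lambda)|\to0\quad\text{in probability},
$$
*where $\mathscr R$ is the deterministic function in Definition 1. In particular, $\lambda_0=0$ is allowed whenever $N/n$ stays away from $1$.*

Section 2 describes further consequences, and Section 3 discusses earlier work. Section 4 fixes notation, and Section 5 states the main result, Theorem 2. Section 6 derives it from two propositions, which are proved in Sections 7 and 8. Section 9 treats the special cases.

## 2 Results and insights: an informal overview

*The target enters through its harmonic energies and one empirical moment.* For every square-integrable response,
$$
R(\lambda)\ \text{ is close to }\ \mathscr R(\lambda)+\mathscr V(\lambda)\,Y,\qquad Y=\frac1n\sum_{i\le n}y_i^2-\mathbb Ey^2,
$$
where $\mathscr V$ is the coefficient of $\tau^2$ in $\mathscr R$. The term $\mathscr VY$ cannot be dropped in general. Let $y=f(x)$ be the normalized indicator of a cap of measure $e^{-d}$, with $n$ polynomial in $d$. With probability tending to one all labels vanish, so $Y=-1$ and $\mathscr R$ overestimates the error by $\mathscr V$.

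*The peak has a universal shape.* When $N/n\to1$ not too quickly, from either side,
$$
R(0)\sim\frac{n}{|N-n|}\,(\tau^2+\Phi),
$$
provided $\tau^2+\Phi$ stays bounded below. Here $\Phi$ is the deterministic equivalent of the error of the best approximation of $f$ by $\min(n,N)$ features. For the ReLU in the proportional regime, the window we leave out has polylogarithmic width.

*Polynomial scaling is not essential.* Our bounds depend on $n$ and $N$ weakly enough to cover stretched-exponential sizes for the ReLU.

## 3 Related literature

### 3.1 Learning via interpolation

The variance of random features regression, with $\lambda'\to0$ taken after $d\to\infty$, was computed in [HMRT22]. Sharp non-asymptotic results for ridge and ridgeless regression appear in [CM24], for well-specified linear models whose whitened covariates have dimension-free concentration. A distribution-free lower bound on the noise contribution to the peak was proved in [Hol21].

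### 3.2 Random features and kernels

The closest results are [MM22] and [HLM24]. Fixed targets were treated in [GMMM21, MMM22] when $\min(n,N)$ is polynomially separated from $\max(n,N)$ and from the integer powers of $d$. This excludes the double descent region. Fixed targets were also treated in [MS24] for the kernel limit $N=\infty$. In the proportional regime with a positive penalty, [HL23, SDCL24] cover single-index and Lipschitz teachers. For general losses, Gaussian equivalence can fail at quadratic scaling [WHLFM25].

The function $\mathscr R$ is not new. It was predicted in [SKGB23]. It was established in [DLM24], with multiplicative error, for $\lambda>0$ under a Hanson–Wright assumption on all eigenfunctions of the feature map. That paper leaves the sphere to future work.

### 3.3 Technical contribution

Concentration of quadratic forms in Lipschitz features was used in [LLC18]; see also [Ada15]. Local laws under quadratic-form concentration appear in [FMPW26, MaM26]. The concentration we use is weaker than the hypothesis of [FMPW26] by a factor $\sqrt{N/d}$, and our covariance matrix has unbounded norm.

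We insert the samples one at a time while withdrawing a multiple of the population loss. This martingale interpolation is adapted from [CM24], and is related to the barrier method of [SV13]. We apply it to the minimum value of the objective, which allows labels with only two moments. A separate argument, which reserves some samples to lift the bottom of the spectrum, lets us differentiate this value near the interpolation threshold.

Rotation invariance was used in [MM22] for the linear part of the target. Here, through Schur's lemma, it handles all degrees at once.

## 4 Notations

We write $\|\cdot\|$ for Euclidean, $L^2$ and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. The letter $C$ denotes constants that depend only on $c_0,c_1$ in Assumption 1 and may change from line to line.

Let $P_k$ be the projector in $L^2(\mathbb S^{d-1}(\sqrt d))$ onto spherical harmonics of degree $k$. Let $B_k$ be its rank, and put $F_k=\|P_kf\|$. With $\varphi_\theta=\sigma(\langle\theta,\cdot\rangle)$, rotation invariance gives
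$$
\mathbb E_\theta[\varphi_\theta\otimes\varphi_\theta]=\sum_k s_kP_k,\qquad \|P_k\varphi_\theta\|^2=s_kB_k,\qquad \sum_ks_kB_k=\|\varphi_\theta\|^2 .
$$
The matrix $\Theta$ has rows $\theta_a$. We put $U=\mathbb E_x[zz^{\mathsf T}]$ and $\|a\|_U^2=\langle a,Ua\rangle$. The operator $K_N=\sum_{a\le N}\varphi_{\theta_a}\otimes\varphi_{\theta_a}$ has the same nonzero eigenvalues as $U$. Finally,
$$
L=\log(dnN),\qquad d_*=\min(d,n,N),\qquad \Delta(\lambda)=\min\big\{1,\ |1-N/n|+\sqrt{\lambda/n}\big\}.
$$

## 5 Main results

The regularity condition on the activation is that of [MM22].

**Assumption 1.** The function $\sigma$ is locally absolutely continuous, and $|\sigma(t)|,|\sigma'(t)|\le c_0e^{c_1|t|}$.

The next condition quantifies the nonlinearity of $\sigma$.

**Assumption 2.** The number $\omega\in(0,1]$ satisfies $\sum_{k:\,B_k\ge2N}s_kB_k\ge\omega$.

We write $\pi_\omega=\mathbb P(\lambda_{\min}(U)<\omega)$. In Section 9 we show that, for polynomial scalings and non-polynomial $\sigma$, one can take $\omega$ constant with $\pi_\omega\to0$.

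**Definition 1** (Formula for the prediction error). For $\zeta>0$, put $p_k=s_k/(s_k+\zeta)$ and
$$
D=\sum_kB_kp_k,\qquad J=\sum_kB_kp_k(1-p_k),\qquad \Phi=\sum_kF_k^2(1-p_k),\qquad u=n-D,\qquad v=N-D .
$$
Given $\lambda\ge0$ with $\Delta(\lambda)>0$, choose $\zeta$ such that
$$
\zeta uv=\lambda,\qquad u\ge0,\quad v\ge0. \tag{1}
$$
There is exactly one such $\zeta$, since $D$ decreases continuously from a limit of at least $2N$ to $0$. Define
$$
\bar\Gamma=u+\frac{Jv}{J+v},\qquad
\bar\rho=\tau^2+\sum_kF_k^2\Big[(1-p_k)^2+\frac{J}{J+v}\,p_k(1-p_k)\Big],
$$
$$
\mathscr V(\lambda)=\frac n{\bar\Gamma}-1,\qquad \mathscr R(\lambda)=\frac{n\bar\rho}{\bar\Gamma}-\tau^2 .
$$

### 5.1 Statement of main result

**Theorem 2.** *Let Assumptions 1 and 2 hold, let $\mathbb Ey^2<\infty$, and let $\lambda_0\ge0$ satisfy $\Delta(\lambda_0)>0$. Put*
$$
\Lambda=\frac L\omega\Big(1+\operatorname*{ess\,sup}_{|t|\le10\sqrt L}|\sigma'(t)|\Big),\qquad
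\varepsilon=\frac{C\Lambda^{C}}{(d_*\Delta(\lambda_0))^{1/60}},
$$
*with $C=C(c_0,c_1)$ large enough. With probability at least $1-\varepsilon-\pi_\omega$, simultaneously for all $\lambda\ge\lambda_0$,*
$$
\big|R(\lambda)-\mathscr R(\lambda)-\mathscr V(\lambda)Y\big|\le\varepsilon\,(1+\mathscr V(\lambda))\,\mathbb Ey^2 .
$$

**Remark 1.** Since $\mathscr R+\tau^2=(1+\mathscr V)\bar\rho$, this is a relative error bound for $R+\tau^2$ whenever $\bar\rho$ is comparable to $\mathbb Ey^2$. Unlike the bound of [DLM24], it does not resolve risks much smaller than $\varepsilon\,\mathbb Ey^2$. The exponent $1/60$ is not optimized.

### 5.2 Special cases

**Theorem 3** (Polynomial scalings and the peak). *Fix $\alpha\in(0,1)$ and an integer $\ell\ge0$. Let $\sigma$ satisfy Assumption 1 and not be a polynomial of degree at most $\ell$. Let $d\to\infty$ with $\mathbb Ey^2$ bounded and*
$$
n\le d^{1/\alpha},\qquad N\le d^{\ell+1-\alpha},\qquad d_*\Delta(\lambda_0)\ge d^\alpha .
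$$

*(a) With probability tending to one, $\sup_{\lambda\ge\lambda_0}|R-\mathscr R-\mathscr VY|/(1+\mathscr V)\le d^{-\alpha/61}$.*

*(b) Assume the Lindeberg condition that $\mathbb E[y^2\mathbf 1\{y^2>\delta n\}]\to0$ for each $\delta>0$. Then $\sup_{\lambda\ge\lambda_0}|R-\mathscr R|/(1+\mathscr V)\to0$ in probability.*

*(c) If in addition $\lambda_0=0$ and $N/n\to1$, then, with $\zeta$ defined by $D=\min(n,N)$,*
$$
\frac{|N-n|}{n}\,R(0)=\tau^2+\Phi+o_{\mathbb P}(1).
$$

By (a), when $\mathscr V$ is bounded below, the uncorrected formula holds if and only if $Y\to0$ in probability.

**Theorem 4** (ReLU beyond polynomial scalings). *Let $\sigma(t)=\max(t,0)$. There are absolute constants $c,C>0$ with the following property. If $d\to\infty$ with $\mathbb Ey^2$ bounded, $\max(n,N)\le\exp(d^{c})$ and $d_*\Delta(\lambda_0)\ge L^{C}$, then*
$$
\sup_{\lambda\ge\lambda_0}\frac{|R-\mathscr R-\mathscr VY|}{1+\mathscr V}\to0\quad\text{in probability}.
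$$

For $n,N\asymp d$ and $\lambda_0=0$, the last hypothesis asks only that $|N-n|$ exceed a fixed power of $\log d$.

**Theorem 5** (Proportional regime). *Let $\sigma$ be as in [MM22], and let $N/d\to\psi_1$ and $n/d\to\psi_2$ in $(0,\infty)$. Assume that $F_0^2$, $F_1^2$, $F_\star^2=\sum_{k\ge2}F_k^2$ and $\tau^2$ converge, and that the Lindeberg condition holds. Then $R(\lambda' nN/d)$ converges in probability to the limit in the main theorem of [MM22], uniformly for $\lambda'$ in compact subsets of $(0,\infty)$. If $\psi_1\ne\psi_2$, the convergence is uniform on compact subsets of $[0,\infty)$, and $R(0)$ converges to their ridgeless formula.*

Remark 2 in Section 9 recovers the $L^1$ convergence of [MM22] under their hypotheses.

## 6 Proof of Theorem 2

By homogeneity, assume $\mathbb Ey^2=1$. We write $A\lesssim B$, or $A=\tilde O(B)$, if $|A|\le C\Lambda^CB$, and $A\approx B$ if also $B\lesssim A$. Set
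$$
h=(d_*\Delta(\lambda_0))^{-1/30},\qquad H=h^{-1/2}.
$$
Then $e^{-L}\le1/d_*\le h^{30}$, and we must prove the theorem with $\varepsilon=\tilde O(h^{1/2})$. The statement is empty when $\varepsilon\ge1$. We may therefore assume that each of the finitely many quantities $\tilde O(h^a)$, $a>0$, appearing below is as small as we wish. In particular, $CL/\omega\le d$.

Let $\Omega$ be the event that
$$
U\succeq\omega I,\qquad \|\Theta\|^2\le C(1+N/d),\qquad \|\mathbf y\|^2\le nH. \tag{2}
$$
The second condition fails with probability at most $2e^{-d}$ [Ver12, Theorem 5.39], and the third with probability at most $h^{1/2}$. We say that a statement holds *with high probability* if the part of $\Omega$ on which it fails has probability $\tilde O(h^3)$.

**Lemma 1.** *If $D\le N$, then $\omega/4\le\zeta J\le\zeta D\le C$. Moreover, $\bar\Gamma/(n\Delta(\lambda))$ lies between $\omega^C/C$ and $C/\omega^C$.*

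*Proof.* We have $\zeta D=\sum_k s_kB_k(1-p_k)\le C$ and $\zeta J=\sum_ks_kB_k(1-p_k)^2$. If $B_k\ge2N$, then $p_k\le D/B_k\le1/2$. This proves the first claim.

Up to constants and powers of $\omega$, it follows that $\bar\Gamma$ equals $u+\min(D,v)=\min(n,u+v)$, and that $uv=\lambda/\zeta$ equals $\lambda D$. Since $(u+v)^2=(N-n)^2+4uv$, the quantity $\bar\Gamma$ is comparable to $\min(n,|N-n|+\sqrt{\lambda D})$. If $D\ge n/2$, this is comparable to $n\Delta$. Otherwise $\bar\Gamma\ge u>n/2$, and $n\Delta$ lies between that minimum and $n$. ∎

We treat the randomness of the weights and of the samples separately. For $\nu>0$, define
$$
D_N(\nu)=\operatorname{Tr}U(U+\nu)^{-1},\qquad J_N(\nu)=-\nu D_N'(\nu)=\nu\operatorname{Tr}U(U+\nu)^{-2},
$$
$$
\Phi_N(\nu)=\nu\langle f,(K_N+\nu)^{-1}f\rangle,\qquad
\rho_N(\nu)=\tau^2+\Phi_N-\nu\Phi_N'=\tau^2+\nu^2\|(K_N+\nu)^{-1}f\|^2 .
$$
On $\Omega$ we have $U\succeq\omega I$ and $\operatorname{Tr}U\le CN$, so at least half the eigenvalues of $U$ lie in $[\omega,C]$. Consequently
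$$
D_N\approx\frac N{1+\nu},\qquad N-D_N\approx\frac{N\nu}{1+\nu},\qquad J_N\approx w(\nu):=\frac{N\nu}{(1+\nu)^2}. \tag{3}
$$

**Proposition 1** (Randomness of the weights). *Fix $\nu>0$, and evaluate $D,J,v,\bar\rho$ at the unique $\zeta$ with $\zeta v=\nu$. With high probability,*
$$
|D_N(\nu)-D|\lesssim h^2w(\nu),\qquad \Big|J_N(\nu)-\frac{Jv}{J+v}\Big|\lesssim h\,w(\nu),\qquad |\rho_N(\nu)-\bar\rho|\lesssim h .
$$

In the next two statements, $\Theta$ is fixed and satisfies the first two conditions in (2).

**Lemma 2** (Quadratic forms). *There is a number $\gamma$ with $1\le\gamma\lesssim1+N/d$ such that, for each symmetric matrix $A$, with probability at least $1-e^{-9L}$,*
$$
|\langle z,Az\rangle-\operatorname{Tr}AU|\le\sqrt\gamma\,\|AU^{1/2}\|_F+\gamma\|A\|. \tag{4}
$$
*Further, for every vector $a$ and every event $\mathcal B$ of probability at most $e^{-9L}$,*
$$
\mathbb E[\langle a,z\rangle^2\mathbf 1_{\mathcal B}]\le e^{-2L}\|a\|_U^2. \tag{5}
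$$

**Proposition 2** (Randomness of the samples). *Fix $\lambda>0$ with $\lambda\ge\lambda_0$. Let $\nu_0$ solve $\lambda/\nu_0+D_N(\nu_0)=n$. Put $\kappa_0=\lambda/\nu_0$ and $\Gamma=\kappa_0+J_N(\nu_0)$. With high probability,*
$$
R(\lambda)+\tau^2=\frac n\Gamma\rho_N(\nu_0)+\Big(\frac n\Gamma-1\Big)Y+\tilde O\Big(hH\frac n\Gamma\Big), \tag{6}
$$
$$
Z^{\mathsf T}Z+\lambda\succeq t_*U\quad\text{with } t_*=\frac{\kappa_0\Gamma}{CnL},\qquad\qquad \lambda\|\hat a(\lambda)\|^2\le CH\kappa_0. \tag{7}
$$

We now deduce the theorem.

**Step 1. A single penalty.** Fix $\lambda>0$ with $\lambda\ge\lambda_0$, and let $\zeta$ solve (1). Apply Proposition 1 at $\bar\nu=\zeta v$. Since $\lambda/\bar\nu=u$, we get
$$
\lambda/\bar\nu+D_N(\bar\nu)=n+\tilde O(h^2w(\bar\nu)).
$$
The derivative of $\lambda/\nu+D_N(\nu)$ with respect to $\log\nu$ is $-(\lambda/\nu+J_N(\nu))$. Its modulus is $\gtrsim w(\nu)$ by (3), and changes by a factor at most $e^{|s|}$ when $\log\nu$ moves by $s$. Hence $|\log(\nu_0/\bar\nu)|\lesssim h^2$.

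Proposition 1 now gives $\Gamma=(1+\tilde O(h))\bar\Gamma$ and $\rho_N(\nu_0)=\bar\rho+\tilde O(h)$. As $|Y|\le H$ on $\Omega$, equation (6) shows that with high probability
$$
R(\lambda)=\mathscr R(\lambda)+\mathscr V(\lambda)Y+\tilde O(hH)(1+\mathscr V(\lambda)). \tag{8}
$$

**Step 2. A grid of penalties.** Put $\lambda_\pm=e^{\pm10L}$. Take the geometric grid of ratio $e^h$ that starts at $\max(\lambda_0,\lambda_-)$ and stops at its first point in $[\lambda_+,\infty)$. It has $O(L/h)$ points. So (7) and (8) hold at all of them, except on a part of $\Omega$ of probability $\tilde O(h^2)$.

The range $[\lambda_0,\infty)$ is covered by three kinds of cells, each containing a grid point: the intervals between consecutive grid points, the cell $[\lambda_+,\infty)$, and, if $\lambda_0<\lambda_-$, the cell $[0,\lambda_-]$. In the last case $\sqrt{\lambda_0/n}\le e^{-5L}\le\Delta(\lambda_0)/2$, so that
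$$
|N-n|\ge\frac{n\Delta(\lambda_0)}2=\frac{h^{-30}n}{2d_*}. \tag{9}
$$

**Step 3. Variation of the formula on a cell.** We claim that on each cell $\bar\Gamma$ varies by a factor $1+\tilde O(h)$, and $\bar\rho$ varies by $\tilde O(h)$.

- On $[\lambda,e^h\lambda]$, the three factors of $\zeta uv$ are nondecreasing, so each varies by a factor at most $e^h$. Then $p_k$, $1-p_k$, $J$, $\bar\Gamma$ and $\bar\rho$ vary by factors $e^{O(h)}$.
- On $[\lambda_+,\infty)$, we have $p_k\le D\le C/\zeta\le CnN/\lambda\le Ch$. Hence $\bar\Gamma/n$ and $\bar\rho$ are both $1+O(h)$.
- On $[0,\lambda_-]$, we have $\max(u,v)\ge1$ by (9). Lemma 1 gives $\min(u,v)\le\lambda/\zeta\le4N\lambda/\omega\le4e^{-9L}$. Thus $D$, $u$ and $v$ vary by at most $4e^{-9L}$. Since $-\mathrm dD/\mathrm d\log\zeta=J\gtrsim D\ge1/2$, the quantity $\log\zeta$ varies by $\tilde O(e^{-9L})$. The claim follows because $J\gtrsim1$ and $\bar\Gamma\gtrsim1$.

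**Step 4. Variation of the risk on a cell.** At a grid point, $R\lesssim H(1+\mathscr V)$ by (8). Also, $\sqrt R$ is a $1$-Lipschitz function of $\hat a$ for the norm $\|\cdot\|_U$. It therefore suffices to show that, for a grid point $\lambda$ and any $\tilde\lambda$ in its cell,
$$
\|\hat a(\lambda)-\hat a(\tilde\lambda)\|_U^2\lesssim h^2H(1+\mathscr V(\lambda)). \tag{10}
$$

For $\tilde\lambda\in[\lambda,e^h\lambda]$, the difference equals $(\tilde\lambda-\lambda)(Z^{\mathsf T}Z+\tilde\lambda)^{-1}\hat a(\lambda)$. By (7), its squared $U$-norm is at most $4h^2\lambda\|\hat a(\lambda)\|^2/t_*\lesssim h^2Hn/\Gamma$.

On $[\lambda_+,\infty)$, we have $\|\hat a\|_U^2\le CN\|\mathbf y\|^2/\lambda_+\le Ch^2$.

For $[0,\lambda_-]$, let $s_{\min}$ be the $\min(n,N)$-th singular value of $Z$. We show that $s_{\min}^2\ge e^{-L}$.

- If $N<n$, then $\Gamma\ge\kappa_0\ge n-N\ge1$. So (7) at $\lambda_-$ gives $s_{\min}^2\ge\omega/(CnL)-\lambda_-\ge e^{-L}$.
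- If $N>n$, let $\Pi_i$ project onto the orthogonal complement of the rows other than $z_i$. By (9), $\operatorname{Tr}\Pi_iU\ge\omega(N-n)\ge4\gamma$. So (4) gives $\langle z_i,\Pi_iz_i\rangle\ge1$ for all $i$, with high probability. Then $s_{\min}^{-2}\le\operatorname{Tr}(ZZ^{\mathsf T})^{-1}=\sum_i\langle z_i,\Pi_iz_i\rangle^{-1}\le n$.

On this cell we conclude that $\|\hat a(\tilde\lambda)-\hat a(0)\|_U\le\sqrt{CN}\,\lambda_-\|\mathbf y\|/s_{\min}^3\le Ch$. This proves (10).

Steps 3 and 4 extend (8) to all $\lambda\ge\lambda_0$. Since $hH=h^{1/2}$, Theorem 2 follows. ∎

## 7 Proof of Proposition 1

Regard $\zeta$ as a function of $\nu=\zeta v$. Both $\zeta$ and $v$ increase with $\nu$, and by Lemma 1,
$$
\frac{\mathrm d\log\zeta}{\mathrm d\log\nu}=\frac v{J+v}\le1,\qquad
\frac{\mathrm d\log\zeta}{\mathrm d\nu}=\frac1{\zeta(J+v)}\le\frac4\omega. \tag{11}
$$
We first show that, with high probability,
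$$
|D_N(\nu)-D|\lesssim h^2w(\nu),\qquad |\Phi_N(\nu)-\Phi|\lesssim h^2. \tag{12}
$$
In Steps 1 to 3 we assume $\nu\ge h^2$, and expectations are over $\Theta$ without any conditioning. Write $\varphi_a=\varphi_{\theta_a}$ and $G=(K_N+\nu)^{-1}$. Let $G'$ be the same resolvent with $\varphi_1$ removed, and put $q=\langle\varphi_1,G'\varphi_1\rangle\le C/\nu$. Then $G'\varphi_1=(1+q)G\varphi_1$.

**Step 1. Concentration.** Along a unit-speed great circle, the derivative of $\varphi_\theta$ is $\sigma'(\langle\theta,\cdot\rangle)\langle\dot\theta,\cdot\rangle$, whose $L^2$ norm is at most $C$. For fixed $\psi\in L^2$, the squared gradient of $\langle\psi,G\psi\rangle$ with respect to $\Theta$ is therefore at most
$$
C\|G\psi\|^2\sum_a\langle\varphi_a,G\psi\rangle^2\le C\|\psi\|^4/\nu^3 .
$$
The Poincaré inequality on a product of unit spheres has constant $1/(d-1)$, so
$$
\operatorname{Var}\langle\psi,G\psi\rangle\le C\|\psi\|^4/(d\nu^3). \tag{13}
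$$
The same bound holds for $G'$.

The self-adjoint operators $\mathbb EG$ and $\mathbb EG'$ commute with rotations. By Schur's lemma, $\mathbb EG=\sum_kg_kP_k$ and $\mathbb EG'=\sum_kg_k'P_k$ for scalars $g_k,g_k'$. In particular, $\mathbb E[q\mid\theta_1]=\sum_ks_kB_kg_k'$ does not depend on $\theta_1$. Applying (13) conditionally on $\theta_1$ gives
$$
\sqrt{\operatorname{Var}q}\le Ch^{15}\nu^{-3/2}\le Ch^{12}. \tag{14}
$$

**Step 2. The mean resolvent.** By exchangeability and $GK_NG\preceq G$,
$$
\mathbb E\|P_kG\varphi_1\|^2=\frac1N\mathbb E\operatorname{Tr}(P_kGK_NG)\le\frac{B_kg_k}N. \tag{15}
$$
Since $G'-G=(1+q)\,G\varphi_1\otimes G\varphi_1$, it follows that $g_k\le g_k'\le(1+Ch^{28})g_k$.

Put $v'=N/(1+\mathbb Eq)$. Taking the expected trace of $P_k=P_k(\nu+K_N)G$ gives
$$
B_k(1-\nu g_k)=N\,\mathbb E\langle P_k\varphi_1,G\varphi_1\rangle
=v's_kB_kg_k'+v'\,\mathbb E\big[(\mathbb Eq-q)\langle P_k\varphi_1,G\varphi_1\rangle\big].
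$$
By Cauchy–Schwarz, (14), (15) and $v'\le N$, the last term has modulus at most $Ch^{12}B_k\sqrt{v's_kg_k}$. So $X=(\nu+v's_k)g_k$ satisfies $|1-X|\le Ch^{12}(X+\sqrt X)$. Hence, uniformly in $k$,
$$
g_k,\ g_k'=\frac{1+O(h^{12})}{\nu+v's_k}. \tag{16}
$$

**Step 3. The fixed point.** Put $\zeta'=\nu/v'$. By (16),
$$
N-v'=v'\,\mathbb Eq=(1+O(h^{12}))D(\zeta').
$$
As $\zeta'D(\zeta')\le\sum_ks_kB_k\le C$, this gives $\zeta'(N-D(\zeta'))=\nu+O(h^{12})$. By (11), $\zeta'=(1+O(h^{10}))\zeta$. Equations (13) and (16) now give $\mathbb E|\Phi_N-\Phi|\le Ch^{10}$.

Next, $D_N=\sum_a\langle\varphi_a,G\varphi_a\rangle$ is a sum of $N$ terms, each distributed as $q/(1+q)$. Hence $\mathbb E|D_N-(N-v')|\le N\sqrt{\operatorname{Var}q}$. Using $D\le C/\zeta\le CN/\nu$, we obtain
$$
\mathbb E|D_N-D|\le Ch^{10}N/\nu\le Ch^6w(\nu).
$$
Markov's inequality proves (12) for $\nu\ge h^2$.

**Step 4. Small $\nu$.** On $\Omega$, the function $(N-D_N)/\nu=\operatorname{Tr}(U+\nu)^{-1}$ is $N/\omega^2$-Lipschitz in $\nu$, and $\Phi_N$ is $1/\omega$-Lipschitz. By (11) and Lemma 1, the function $(N-D)/\nu=1/\zeta$ is $16N/\omega^2$-Lipschitz, and $\Phi$ is $4/\omega$-Lipschitz. Since $w(\nu)\ge N\nu/4$ for $\nu\le1$, the estimate (12) at $h^2$ implies it for every $\nu<h^2$.

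**Step 5. Differentiation.** With respect to $\log\nu$, the derivatives of $-D_N$, $-D$, $\Phi_N$ and $\Phi$ are, respectively,
$$
J_N,\qquad \frac{Jv}{J+v},\qquad \tau^2+\Phi_N-\rho_N,\qquad \frac v{J+v}\sum_kF_k^2p_k(1-p_k)=\tau^2+\Phi-\bar\rho .
$$
Each varies by a factor $1+O(h)$ on $[\nu,e^h\nu]$. The first is $\lesssim w(\nu)$, and the last two are at most $1$. Apply (12) at $\nu$ and at $e^h\nu$, subtract, and divide by $h$. This gives the two remaining estimates. ∎

## 8 Proof of Proposition 2

Throughout this section $\Theta$ is fixed and satisfies the first two conditions in (2).

### 8.1 Proof of Lemma 2

Define $\tilde z$ like $z$, but with each argument $\langle\theta_a,x\rangle$ clipped to $[-10\sqrt L,10\sqrt L]$. These arguments have tails bounded by $2e^{-t^2/2}$. Hence
$$
\mathbb P(z\ne\tilde z)\le2Ne^{-50L},\qquad \mathbb E\|z-\tilde z\|^2\le CNe^{-25L},\qquad \mathbb E\|z\|^4+\mathbb E\|\tilde z\|^4\le CN^2 .
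$$
The map $x\mapsto\tilde z$ has a Lipschitz constant $\ell_0\lesssim\|\Theta\|$.

The log-Sobolev inequality on $\mathbb S^{d-1}(\sqrt d)$ implies that $\|F-\mathbb EF\|_{L^p}\le C\sqrt p\,\|\nabla F\|_{L^p}$ for Lipschitz $F$ and $p\ge2$ [AS94]. Apply this first to $\|A\tilde z\|$, and then to $F=\langle\tilde z,A\tilde z\rangle$, whose gradient has norm at most $2\ell_0\|A\tilde z\|$. We get
$$
\|F-\mathbb EF\|_{L^p}\le C\sqrt p\,\ell_0\Big((\mathbb E\|A\tilde z\|^2)^{1/2}+\sqrt p\,\ell_0\|A\|\Big).
$$
Replacing $\tilde z$ by $z$ changes $\mathbb EF$ and $(\mathbb E\|A\tilde z\|^2)^{1/2}$ by at most $C\|A\|$. Markov's inequality with $p=10L$ gives (4), with $\gamma=CL(1+\ell_0^2)$.

By Cauchy–Schwarz, the left side of (5) is at most $CNe^{-9L/2}\|a\|^2$. Since $\|a\|^2\le\|a\|_U^2/\omega$, this proves (5). ∎

### 8.2 The interpolation

Since $n=\kappa_0+D_N(\nu_0)$ and $J_N\le D_N$, we have $\Gamma\le n$. We also have
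$$
\Gamma\gtrsim\kappa_0+\frac{n\nu_0}{1+\nu_0}\gtrsim n\Delta(\lambda)\ge\frac{h^{-30}n}{d_*}. \tag{17}
$$
The first inequality follows from (3). For the second, (3) gives $N-D_N(\nu_0)\lesssim n\nu_0$. Hence both $|N-n|$ and $\sqrt{n\lambda}=\sqrt{\kappa_0\cdot n\nu_0}$ are $\lesssim\kappa_0+n\nu_0$.

Define
$$
T(\kappa)=\kappa+D_N(\lambda/\kappa)=\kappa(1+g),\qquad g=\operatorname{Tr}U(\lambda+\kappa U)^{-1}.
$$
The function $T$ is increasing and concave, with $T(0)=0$, $T(\kappa_0)=n$ and $\kappa_0T'(\kappa_0)=\Gamma$.

Fix $\kappa\in[\kappa_0/2,2\kappa_0]$ and an integer $n'\le n$ such that $m:=T(\kappa)-n'\ge h\Gamma/2$. Write $T=T(\kappa)\ge n/2$, and for $0\le i\le n'$ put
$$
\nu=\frac\lambda\kappa,\qquad c=\frac\kappa T=\frac1{1+g},\qquad m_i=T-i,\qquad t_i=cm_i=\kappa-ic,
$$
$$
G_i=\Big(\lambda+t_iU+\sum_{j\le i}z_jz_j^{\mathsf T}\Big)^{-1}.
$$
Thus each step exchanges $cU$ for one sample. For $j\le i$, let $G_{ij}$ be $G_i$ with the term $z_jz_j^{\mathsf T}$ removed, and put $q_{ij}=\langle z_j,G_{ij}z_j\rangle$. Since $\lambda=c\nu T$, each of these resolvents $G$ satisfies
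$$
c\,\|U^{1/2}GU^{1/2}\|\le\frac1m,\qquad c\gamma\|G\|\le\eta^2:=\frac\gamma{\nu T+\omega m}. \tag{18}
$$
Moreover,
$$
\eta^2+1/m\lesssim h^{29}. \tag{19}
$$
Indeed, $m\gtrsim h^{-29}n/d_*$ by (17). If $N\le2n$, then $\gamma\lesssim n/d_*$. If $N>2n$, then $N/2\le N-D_N(\nu_0)\lesssim\nu T$, so $\eta^2\lesssim1/N+1/d$.

**Lemma 3.** *Put $X_i=c(1+\operatorname{Tr}UG_i)$. With probability at least $1-e^{-L}$, for all $1\le j\le i\le n'$, both $X_i$ and $c(1+q_{ij})$ equal $1+\tilde O(h^{13})$.*

*Proof.* Let $W=\nu(U+\nu)^{-1}$. Work on the event that (4) holds for $z_j$, with $A=G_{ij}$ and with $A=(WG_{ij}+G_{ij}W)/2$, for all $j\le i\le n'$. Its complement has probability at most $2n^2e^{-9L}$.

We use induction on $i$, starting from $X_0=1$. We have $G_{i-1}\preceq G_{ii}\preceq(1+1/m)G_{i-1}$. The Sherman–Morrison formula and (18) give
$$
0\le c\operatorname{Tr}U(G_{ij}-G_i)\le1/m. \tag{20}
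$$
So the induction hypothesis implies $X_i\in[1/2,3/2]$. Put
$$
\hat g=\operatorname{Tr}UG_i,\qquad \hat c=\frac1{1+\hat g}=\frac c{X_i},\qquad b=\operatorname{Tr}WUG_i\in[0,\|W\|\hat g],\qquad \eta'=\eta+\frac1m .
$$
Note that $\|G_{ij}U^{1/2}\|_F^2\le\|G_{ij}\|\operatorname{Tr}UG_{ij}$, and that $W$ commutes with $U$. Therefore (4), (18) and (20) yield
$$
c(1+q_{ij})=X_i+O(\eta'),\qquad c\,\langle z_j,WG_{ij}z_j\rangle=cb+O(\eta'\|W\|). \tag{21}
$$

Take the trace of $I-W=(I-W)G_iG_i^{-1}$. Using $\operatorname{Tr}(I-W)=\kappa g$ and $\lambda(I-W)=\kappa WU$, we get
$$
\kappa g=\kappa b+t_i(\hat g-b)+\sum_{j\le i}\Big(1-\frac{1+\langle z_j,WG_{ij}z_j\rangle}{1+q_{ij}}\Big).
$$
By (21), each summand equals $\hat c(\hat g-b)+O(\eta'(c+\|W\|))$. By (17), $i(c+\|W\|)\le\kappa+n\nu/(\omega+\nu)\lesssim\Gamma$. Substituting $t_i=\kappa-ic$ and $\hat c-c=c\hat c(g-\hat g)$, we arrive at
$$
(g-\hat g)\big[\kappa-ic\,\hat c(\hat g-b)\big]=\tilde O(\eta'\Gamma).
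$$
Since $\hat c(\hat g-b)\le1$, the bracket is at least $\kappa-ic\ge cm$. Hence $|X_i-1|=c|g-\hat g|\lesssim\eta'/h\lesssim h^{13}$. Together with (21), this closes the induction. ∎

### 8.3 The bottom of the spectrum

We prove the first part of (7). Reserve the last $r=\lfloor\Gamma/2\rfloor$ samples. Take $n'=n-r$ and $m=r/(210L)\ge h\Gamma/2$. By concavity, $T(\kappa_0/2)\le n-\Gamma/2$. So some $\kappa\in[\kappa_0/2,\kappa_0]$ satisfies $T(\kappa)=n'+m$.

Put $G=G_{n'}$ and $t=t_{n'}=cm$. Condition on the first $n'$ samples. By Lemma 3, we may assume $c\operatorname{Tr}UG\le2$. For $j>n'$, define
$$
M_j=\frac tr\,G^{1/2}z_jz_j^{\mathsf T}G^{1/2}\,\mathbf 1\{c\langle z_j,Gz_j\rangle\le3\}.
$$
By (4) and (18), the indicator vanishes with probability at most $e^{-9L}$. Then (5) gives
$$
tG^{1/2}UG^{1/2}-\tfrac14I\ \preceq\ \sum_j\mathbb EM_j\ \preceq\ I,\qquad 0\preceq M_j\preceq\beta I,\quad\beta=\frac1{70L}.
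$$

We use the matrix Bernstein inequality [Tro12, Theorem 1.4]. It states that independent, centered, symmetric $N\times N$ matrices $A_j\preceq\beta I$ satisfy
$$
\mathbb P\Big(\lambda_{\max}\Big(\sum_jA_j\Big)\ge s\Big)\le N\exp\Big(-\frac{s^2/2}{\|\sum_j\mathbb EA_j^2\|+\beta s/3}\Big).
$$
Take $A_j=\mathbb EM_j-M_j$, for which $\|\sum_j\mathbb EA_j^2\|\le\beta$, and $s=1/4$. With probability at least $1-Ne^{-2L}$,
$$
\sum_{j>n'}z_jz_j^{\mathsf T}\ \succeq\ \frac tr\sum_{j>n'}z_jz_j^{\mathsf T}\ \succeq\ tU-\tfrac12G^{-1}.
$$
Adding $\lambda+\sum_{j\le n'}z_jz_j^{\mathsf T}=G^{-1}-tU$ gives $Z^{\mathsf T}Z+\lambda\succeq G^{-1}/2\succeq tU/2$. Since $c\ge\kappa_0/(2n)$, this is the required bound.

### 8.4 The value of the objective

Let $\mathcal P(a)=\mathbb E(y-\langle a,z\rangle)^2$, so that $\mathcal P(\hat a(\lambda))=R(\lambda)+\tau^2$.

**Lemma 4.** *Let $\mathcal Q$ be a quadratic function with minimizer $a_0$ and Hessian at least $2sU$, where $s>0$. For every $t>0$,*
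$$
\frac{t\,\mathcal P(a_0)}{1+t/s}\le\min(\mathcal Q+t\mathcal P)-\min\mathcal Q\le t\,\mathcal P(a_0).
$$

*Proof.* For the upper bound, evaluate at $a_0$. For the lower bound, start from $\sqrt{\mathcal P(a_0)}\le\sqrt{\mathcal P(a)}+\|a-a_0\|_U$. Cauchy–Schwarz gives
$$
\mathcal P(a_0)\le(1/t+1/s)\big(t\mathcal P(a)+s\|a-a_0\|_U^2\big),
$$
and $s\|a-a_0\|_U^2\le\mathcal Q(a)-\mathcal Q(a_0)$. ∎

Return to the setting of Section 8.2, now with $n'=n$, and define
$$
\Psi_i=\min_a\Big\{\lambda\|a\|^2+t_i\mathcal P(a)+\sum_{j\le i}(y_j-\langle a,z_j\rangle)^2\Big\}.
$$
In particular, $\Psi_0=\kappa(\tau^2+\Phi_N(\lambda/\kappa))\le\kappa$.

**Lemma 5.** *With high probability, $|\Psi_n-\Psi_0-ncY|\le h^2\kappa$ and $\Psi_n\le3H\kappa$.*

*Proof.* **Step 1. One increment.** Let $\mathcal Q_i$ be the objective defining $\Psi_i$, with the $i$-th sample omitted. Its minimizer $a_i$ depends only on the first $i-1$ samples. Put $e_i=y_i-\langle a_i,z_i\rangle$. A rank-one update and Lemma 4 give, respectively,
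$$
\Psi_i=\min\mathcal Q_i+\frac{e_i^2}{1+q_{ii}},\qquad
\Psi_{i-1}=\min(\mathcal Q_i+c\mathcal P)=\min\mathcal Q_i+c\,\mathcal P(a_i)(1+O(1/m)).
$$
Write $e_i^2=y_i^2+\xi_i$, where $\xi_i=\langle a_i,z_i\rangle(\langle a_i,z_i\rangle-2y_i)$. Let $\mathbb E_i$ denote expectation over the $i$-th sample, so that $\mathcal P(a_i)=1+\mathbb E_i\xi_i$. On the event of Lemma 3,
$$
\Psi_i-\Psi_{i-1}=c(y_i^2-1)+c(\xi_i-\mathbb E_i\xi_i)+\tilde O(h^{13})\,c\,\big(e_i^2+\mathcal P(a_i)\big). \tag{22}
$$

**Step 2. A priori bounds.** Let $I_i$ be the indicator of $\{\Psi_{i-1}\le3H\kappa\}$. When $I_i=1$, we have $\lambda\|a_i\|^2+t_i\mathcal P(a_i)\le3H\kappa$. Hence
$$
\mathcal P(a_i)\le\frac{3HT}{m_i},\qquad \|a_i\|_U^2\le2+2\mathcal P(a_i)\le\frac{8HT}{m_i},\qquad \gamma\|a_i\|^2\le11H\eta^2T. \tag{23}
$$
The last bound uses $c(\nu T+\omega m)\|a_i\|^2\le\lambda\|a_i\|^2+t_i\|a_i\|_U^2\le11H\kappa$. We will also use $\sum_{i\le n}1/m_i\le2L$.

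**Step 3. The martingale.** Let $\mathcal B_i$ be the event that $\langle a_i,z_i\rangle^2>2\|a_i\|_U^2+2\gamma\|a_i\|^2$. By (4) with $A=a_ia_i^{\mathsf T}$, its conditional probability is at most $e^{-9L}$.

Suppose $I_i=1$. Outside $\mathcal B_i$, (19) and (23) give $\langle a_i,z_i\rangle^2\lesssim HTh^{29}$. Also $\mathbb E_i(\langle a_i,z_i\rangle-2y_i)^2\le CHT/m_i$. Therefore $\xi_i'=\xi_iI_i\mathbf 1_{\mathcal B_i^c}$ satisfies
$$
c^2\sum_i\mathbb E_i\xi_i'^2\lesssim H^2h^{29}\kappa^2=h^{28}\kappa^2,\qquad
c\sum_i|I_i\mathbb E_i\xi_i-\mathbb E_i\xi_i'|\lesssim e^{-L}H\kappa .
$$
The second bound follows from Cauchy–Schwarz and (5). With high probability no $\mathcal B_i$ occurs. Doob's inequality for the martingale $\sum_j(\xi_j'-\mathbb E_j\xi_j')$ then gives, with high probability,
$$
\max_{i\le n}\Big|c\sum_{j\le i}I_j(\xi_j-\mathbb E_j\xi_j)\Big|\le h^3\kappa. \tag{24}
$$

**Step 4. Removing the indicators.** Suppose $I_1=\dots=I_i=1$. On $\Omega$ we have $c\sum_jy_j^2\le H\kappa$. By (23), $c\sum_{j\le i}\mathcal P(a_j)\lesssim H\kappa$. By (24), the same bound holds for $c\sum_{j\le i}e_j^2$. Summing (22) gives
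$$
\Big|\Psi_i-\Psi_0-c\sum_{j\le i}(y_j^2-1)\Big|\le h^2\kappa .
$$
In particular $\Psi_i\le3H\kappa$, so $I_{i+1}=1$. Since $I_1=1$, the lemma follows by induction. ∎

### 8.5 From the value to the risk

Define
$$
\mathcal L(t)=\min_a\{\|\mathbf y-Za\|^2+\lambda\|a\|^2+t\mathcal P(a)\},\qquad t(\kappa)=\kappa\big(1-n/T(\kappa)\big).
$$
Then $\Psi_n=\mathcal L(t(\kappa))$ and $nc=\kappa-t(\kappa)$.

Put $\delta=\Gamma/n\le1$ and $\kappa_j=(1+jh)\kappa_0$ for $j=1,2$. On $[\kappa_0,\kappa_2]$, the derivative $T'$ varies by a factor $1+O(h)$. Hence
$$
T(\kappa_j)-n=jh\Gamma(1+O(h)),\qquad t(\kappa_j)=jh\kappa_0\delta(1+O(h)).
$$
So Lemma 5 applies at $\kappa_1$ and at $\kappa_2$. The derivative of $\Psi_0$ in $\kappa$ is $\rho_N(\lambda/\kappa)=\rho_N(\nu_0)+O(h)$ on this interval. Subtracting the two conclusions of Lemma 5, we get
$$
\mathcal L(t(\kappa_2))-\mathcal L(t(\kappa_1))=h\kappa_0\big[\rho_N(\nu_0)+(1-\delta)Y+O(hH)\big].
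$$

On the other hand, $t(\kappa_j)/t_*=O(hL)$. By Section 8.3, Lemma 4 applies to the ridge objective with $s=t_*$, and gives
$$
\mathcal L(t(\kappa_2))-\mathcal L(t(\kappa_1))=h\kappa_0\delta\,(R(\lambda)+\tau^2)(1+O(hL)).
$$
Comparing the last two displays proves (6). Finally, $\lambda\|\hat a(\lambda)\|^2\le\mathcal L(0)\le\mathcal L(t(\kappa_1))\le3H\kappa_1$, which completes (7). ∎

## 9 Proof of Theorems 1, 3, 4 and 5

Let $Q_k$ be the degree-$k$ Gegenbauer polynomial on $[-1,1]$ in dimension $d$, normalized by $Q_k(1)=1$. Then $U=\sum_ks_kB_k\,Q_k(\Theta\Theta^{\mathsf T})$, where $Q_k$ acts entrywise and every term is positive semidefinite. For fixed $k$, we have $s_kB_k\to\mu_k^2/k!$, where $\mu_k$ is the $k$-th Hermite coefficient of $\sigma$ [MM22, Appendix A].

### 9.1 Proof of Theorems 3 and 1

Choose $k>\ell$ with $\mu_k\ne0$. By [GMMM21, Proposition 3], $\mathbb E\|Q_k(\Theta\Theta^{\mathsf T})-I\|\to0$ when $k$ is fixed and $N\le d^{k-\alpha}$. Also $B_k\ge2N$ for large $d$. Hence Assumption 2 holds with a constant $\omega$, and $\pi_\omega\to0$. Assumption 1 gives $\Lambda=d^{o(1)}$, so (a) follows from Theorem 2.

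Under the Lindeberg condition, truncation and Chebyshev's inequality give $Y\to0$ in probability. This proves (b).

For (c), let $\lambda=0$. If $N<n$, then $v=0$, $\bar\Gamma=n-N$ and $\bar\rho=\tau^2+\Phi$. If $N>n$, then $u=0$, and $v=N-n=o(J)$ by Lemma 1. In that case $\bar\Gamma=(1+o(1))(N-n)$ and $\bar\rho=\tau^2+\Phi+o(1)$. In both cases (c) follows from (b).

In Theorem 1, uniform integrability implies the Lindeberg condition, and $1+\mathscr V$ is bounded by Lemma 1. Apply (b) with $\alpha/2$ in place of $\alpha$ and with $\ell$ large. ∎

### 9.2 Proof of Theorem 4

Choose an even $k\in[6L,6L+2]$. For $c<1$ and large $d$, we have $k\le d-2$, and so
$$
B_k\ge\binom{d+k-2}k\ge2^k\ge N^2d .
$$
Since $\mathbb EQ_k(\langle\theta_1,\theta_2\rangle)^2=1/B_k$, we get $\mathbb E\|Q_k(\Theta\Theta^{\mathsf T})-I\|_F^2\le1/d$. Thus $\omega=s_kB_k/2$ satisfies Assumption 2, with $\pi_\omega\le4/d$.

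It remains to bound $\omega$ from below. Let $\varpi$ be the density of one coordinate of a uniform unit vector, so that $\varpi(0)\ge\sqrt d/C$. Integrate the equation $((1-t^2)\varpi Q_k')'=-k(k+d-2)\varpi Q_k$ against $t$ on $[0,1]$. This gives
$$
\sqrt{s_k}=\sqrt d\,\Big|\int_0^1tQ_k(t)\varpi(t)\,\mathrm dt\Big|=\frac{\sqrt d\,\varpi(0)\,|Q_k(0)|}{(k-1)(k+d-1)}\ge\frac{|Q_k(0)|}{Ck}.
$$
Moreover,
$$
|Q_k(0)|=\frac{(k-1)!!}{(d-1)(d+1)\cdots(d+k-3)}.
$$
The binomial bound on $B_k$ then gives $B_kQ_k(0)^2\ge((k-1)!!)^2/k!\ge1/k$. Therefore $\omega\ge1/(CL^3)$ and $\Lambda\le CL^4$. Theorem 2 completes the proof. ∎

### 9.3 Proof of Theorem 5

Theorem 3 applies with $\ell=1$, and $1+\mathscr V$ is bounded by Lemma 1. It remains to identify the limit of $\mathscr R$ along any convergent sequence of values of $\lambda'$ in the stated range.

Put $\mu_\star^2=\sum_{k\ge2}\mu_k^2/k!$. For $\zeta=\bar\zeta/d$ with $\bar\zeta$ fixed, we have $p_0\to1$, $\sup_{k\ge2}p_k\to0$, and
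$$
p_1\to p=\frac{\mu_1^2}{\mu_1^2+\bar\zeta},\qquad \frac Dd\to\bar D=p+\frac{\mu_\star^2}{\bar\zeta},\qquad \frac Jd\to\bar D-p^2 .
$$
By monotonicity, the solution of (1) satisfies $d\zeta\to\bar\zeta$, where $\bar\zeta$ is the unique root of
$$
\bar\zeta(\psi_1-\bar D)(\psi_2-\bar D)=\psi_1\psi_2\lambda',\qquad \bar D\le\min(\psi_1,\psi_2).
$$

Let $\nu_1,\nu_2,\xi$, $\chi=\nu_1\nu_2$ and $\mathscr E_0,\mathscr E_1,\mathscr E_2$ be as in [MM22, Definition 1]. Under the substitution $\bar\zeta=-\mu_\star^2/\chi$, their fixed-point equations read $\psi_j-\bar D=-\xi\nu_j>0$ for $j=1,2$. The product of these two equations is the last display. Their ridgeless value of $\chi$ corresponds to $\bar D=\min(\psi_1,\psi_2)$.

With $w=\chi\mu_1^2/\mu_\star^2=p/(p-1)$, expanding shows that
$$
\mathscr E_0=(w-1)^3\big[(\psi_1-p^2)(\psi_2-p^2)-(\bar D-p^2)^2\big],
$$
$$
\mathscr E_0+\mathscr E_2=\psi_2(w-1)^3(\psi_1-p^2),\qquad \mathscr E_1=\psi_2(w-1)(\psi_1+\chi w).
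$$
Since $\bar\Gamma=[(u+J)(v+J)-J^2]/(v+J)$, we get $\mathscr V\to\mathscr E_2/\mathscr E_0$. In $\bar\rho$, the coefficient of $F_0^2$ tends to $0$, and those of $F_k^2$ for $k\ge2$ tend to $1$ uniformly. The coefficient of $F_1^2$ tends to $(\psi_1+\chi w)/((w-1)^2(\psi_1-p^2))$. Hence
$$
\mathscr R=F_1^2\,\frac{\mathscr E_1}{\mathscr E_0}+(\tau^2+F_\star^2)\,\frac{\mathscr E_2}{\mathscr E_0}+F_\star^2+o(1),
$$
which is the formula of [MM22]. ∎

**Remark 2.** Under the hypotheses of [MM22], condition on the Gaussian process. Both $Y$ and $\sum_{k\ge2}F_k^2$ have vanishing variance, so Theorem 2 and the computation above give convergence in probability.

For convergence in $L^1$, put $\bar\mu=\mathbb E\sigma(\langle\theta,x\rangle)$, $e=Z^{\mathsf T}\mathbf 1/n-\bar\mu\mathbf 1$ and $U_c=U-\bar\mu^2\mathbf 1\mathbf 1^{\mathsf T}$. For fixed $\lambda'>0$, the bounds $\|Z\hat a\|\le\|\mathbf y\|$ and $\lambda\|\hat a\|^2\le\|\mathbf y\|^2$ give
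$$
R\le2\|f\|^2+O(1)\,\frac{\|\mathbf y\|^2}n\big(1+\|e\|^2+\|U_c\|\big).
$$
Here $\|f\|^2$ and $\|\mathbf y\|^2/n$ are bounded in $L^2$, while $\|e\|$ and $\|\Theta\|$ are bounded in every $L^p$. By [MM22, Appendix C], $\|U_c-\mu_1^2\Theta\Theta^{\mathsf T}-\mu_\star^2I\|\to0$ in $L^2$. So $R$ is uniformly integrable, and their main theorem follows in full.

## References

- [Ada15] R. Adamczak, *A note on the Hanson–Wright inequality for random vectors with dependencies*, Electron. Commun. Probab. 20 (2015).
- [AS94] S. Aida and D. Stroock, *Moment estimates derived from Poincaré and logarithmic Sobolev inequalities*, Math. Res. Lett. 1 (1994).
- [CM24] C. Cheng and A. Montanari, *Dimension free ridge regression*, Ann. Statist. 52 (2024).
- [DLM24] L. Defilippis, B. Loureiro and T. Misiakiewicz, *Dimension-free deterministic equivalents and scaling laws for random feature regression*, arXiv:2405.15699.
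- [FMPW26] Z. Fan, R. Ma, E. Paquette and Z. Wang, *Anisotropic local law for non-separable sample covariance matrices*, arXiv:2602.17960.
- [GMMM21] B. Ghorbani, S. Mei, T. Misiakiewicz and A. Montanari, *Linearized two-layers neural networks in high dimension*, Ann. Statist. 49 (2021); arXiv:1904.12191.
- [HL23] H. Hu and Y. M. Lu, *Universality laws for high-dimensional learning with random features*, arXiv:2009.07669.
- [HLM24] H. Hu, Y. M. Lu and T. Misiakiewicz, *Asymptotics of random feature regression beyond the linear scaling regime*, arXiv:2403.08160.
- [HMRT22] T. Hastie, A. Montanari, S. Rosset and R. J. Tibshirani, *Surprises in high-dimensional ridgeless least squares interpolation*, arXiv:1903.08560.
- [Hol21] D. Holzmüller, *On the universality of the double descent peak in ridgeless regression*, arXiv:2010.01851.
- [LLC18] C. Louart, Z. Liao and R. Couillet, *A random matrix approach to neural networks*, Ann. Appl. Probab. 28 (2018).
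- [MaM26] R. Ma and T. Misiakiewicz, *The anisotropic local law for sample covariance matrices under quadratic-form concentration*, arXiv:2609.09440.
- [MM22] S. Mei and A. Montanari, *The generalization error of random features regression: precise asymptotics and the double descent curve*, Comm. Pure Appl. Math. 75 (2022); arXiv:1908.05355.
- [MMM22] S. Mei, T. Misiakiewicz and A. Montanari, *Generalization error of random features and kernel methods: hypercontractivity and kernel matrix concentration*, arXiv:2101.10588.
- [MS24] T. Misiakiewicz and B. Saeed, *A non-asymptotic theory of kernel ridge regression: deterministic equivalents, test error, and GCV estimator*, arXiv:2403.08938.
- [SDCL24] D. Schröder, D. Dmitriev, H. Cui and B. Loureiro, *Asymptotics of learning with deep structured (random) features*, arXiv:2402.13999.
- [SKGB23] J. B. Simon, D. Karkada, N. Ghosh and M. Belkin, *More is better in modern machine learning: when infinite overparameterization is optimal and overfitting is obligatory*, arXiv:2311.14646.
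- [SV13] N. Srivastava and R. Vershynin, *Covariance estimation for distributions with $2+\varepsilon$ moments*, Ann. Probab. 41 (2013).
- [Tro12] J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012).
- [Ver12] R. Vershynin, *Introduction to the non-asymptotic analysis of random matrices*, in Compressed Sensing, Cambridge University Press, 2012.
- [WHLFM25] G. G. Wen, H. Hu, Y. M. Lu, Z. Fan and T. Misiakiewicz, *When does Gaussian equivalence fail and how to fix it: non-universal behavior of random features with quadratic scaling*, arXiv:2512.03325.
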